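# Short proofs of the diffusion limit on edge iterated graph systems and of the Hambly–Kumagai resistance exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neroli proved that simple random walks on edge iterated graph systems converge to a diffusion. We deduce this theorem, under weaker hypotheses, from one oscillation inequality on the finite graphs. The proof needs no exit-time estimates for balls, no Mosco convergence and no separate tightness argument. The same inequality gives Neroli's heat-kernel bounds. We also give a one-page proof that the resistance of the critical cluster on the diamond lattice has an almost sure growth exponent, with an improved lower bound.

## 1. Results and previous work

### Setting

Fix finitely many colours. For each colour $i$, fix a finite, connected, loopless, directed, edge-coloured *rule graph* with two ordered terminals. Let $G_0$ be a single edge. Obtain $G_{n+1}$ from $G_n=(V_n,E_n)$ by replacing each edge $e$ with a fresh copy of the rule of its colour $i(e)$. Orientations matter only for this gluing. Put $V_*=\bigcup_n V_n$. We assume:

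**(H)** In each rule, every simple path between the terminals has at least two edges and contains every colour.

This is the distance-positivity assumption of [N1]. That paper also assumes canonicality and primitivity of the degree matrix. Theorem A needs neither.

Let $M,\ell,\rho$ be the exponential growth factors of the number of edges, the terminal distance and the terminal resistance. Let $v_i$ be the limit of $\rho^{-n}$ times the resistance across a colour-$i$ edge after $n$ substitutions. These numbers exist by Lemma 1. Write $\nabla_eu=u(e^+)-u(e^-)$, where $e^\pm$ are the ends of $e$, and set
$$
\tau=M\rho,\qquad a_n=2\rho^n|E_n|,\qquad
\mathcal E_m(u)=\sum_{e\in E_m}\frac{\rho^m}{v_{i(e)}}(\nabla_eu)^2 .
$$
Let $X^n$ be simple random walk on $G_n$. The main theorem of [N1] is the following.

**Theorem A.** Assume (H).

1. The metrics $\ell^{-n}d_{G_n}$ converge to a metric $d$ on $V_*$ whose completion $K$ is compact. With their uniform vertex measures, the rescaled graphs converge in the Gromov–Hausdorff–Prokhorov sense to $(K,d,\mu)$, where $\mu$ has full support.
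2. The form $\mathcal E=\lim_m\mathcal E_m$ on $\mathcal C=\{u\in C(K):\mathcal E(u)<\infty\}$ is closable in $L^2(\mu)$. Its closure $(\mathcal E,\mathcal F)$ is the regular Dirichlet form of a conservative Feller diffusion $W$.
3. If $x_n\in V_n$ and $x_n\to x\in K$, then $(X^n_{\lfloor a_nt\rfloor})$ started at $x_n$ converges in law to $W$ started at $x$, in $D([0,T],K)$ for every $T$.
4. If $\rho>1$, then $(\mathcal E,\mathcal F)$ is a resistance form whose metric induces the topology of $K$. Thus $W$ is its Brownian motion.

Parts 1 and 3 together are the Gromov–Hausdorff–Prokhorov–Skorokhod convergence of [N1]. The normalisations there change the limiting metric and clock only by constant factors.

We also prove the other two results announced in the abstract of [N1]. The first uses the following condition, which follows from primitivity of the degree matrix by the Perron–Frobenius theorem.

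**(D)** For some $N\ge1$, a vertex that first appears in $G_k$ has degree $\asymp N^{m-k}$ in $G_m$.

We will see that $N<M$. Put
$$
\sigma=\frac{\log M}{\log\tau},\qquad
\sigma'=\frac{\log (M/N)}{\log\tau},\qquad
\nu=\frac{\log N}{\log(M/N)} .
$$
In the notation of [N1], $\sigma=\dim_B/\dim_W$, $\sigma'=\sigma(1-1/\dim_D)$ and $\nu=1/(\dim_D-1)$.

**Theorem B.** Assume (H) and (D). Then $W$ has a jointly continuous heat kernel, and $p_t(x,y)\le Ct^{-\sigma}$ for $t\le1$. As $t\downarrow0$, with constants depending on $x$ and $\varepsilon>0$,

- $p_t(x,x)\asymp t^{-\sigma'}$ for every $x\in V_*$;
- $p_t(x,x)\ge c\,|\log t|^{-\nu-\varepsilon}t^{-\sigma}$ for $\mu$-almost every $x$.

For the last result, start from one edge. At each step, replace every edge independently by two parallel paths of length two with probability $q$, and by one such path otherwise. Let $R_n$ be the terminal resistance after $n$ steps.

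In [N1], $q=p^2/(2-p^2)$. The value $q_c=\sqrt5-2$ describes the critical crossing cluster of the diamond lattice with its dangling parts, which carry no current, removed.

**Theorem C.** For each $q\in(0,1)$ there is $\alpha\in[0,\log2]$ such that, almost surely,
$$
\lim_n\tfrac1n\log R_n=\lim_n\tfrac1n\mathbb E\log R_n=\lim_n\tfrac1n\log\mathbb ER_n=\alpha .
$$
If $q\le\frac12$, then $\alpha\ge(1-q)\log2$.

At $q_c$ this gives $\alpha\ge0.5295\ldots$, which improves the bound $\log\frac{14-4\sqrt5}{3}=0.5219\ldots$ of [N1].

### Previous work

Hambly and Kumagai [HK] constructed the diffusion on the diamond lattice and posed the problem that Theorem C answers. Heat kernels on diamond fractals are studied in [AR], and energy forms on related spaces in [AES]. Croydon [Cr] proved a general convergence theorem for resistance forms, which is the setting of part 4 of Theorem A.

To my knowledge, [N1] has the only previous proofs of Theorems A and B for general multicolour systems, and of Theorem C for all $q$. At criticality, [N3] treats more general lattices and also proves convergence of the normalised resistances. We do not reprove those extensions. Submultiplicativity of mean resistance and mean conductance in general replacement models appears in [GGP].

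### What is new

**Theorem A.** The proof in [N1] passes through two-sided exit-time estimates, convergence of Gram matrices of splines, and Mosco convergence in varying Hilbert spaces. It then uses a staying-probability lemma, Azuma's inequality, Aldous' criterion and de-Poissonisation. We replace this chain by Lemma 2, which makes the resolvents converge *uniformly* and so handles all starting points at once. We also prove the metric convergence and the nonlinear Perron–Frobenius facts that [N1] quotes.

**Theorem B.** Lemma 2 replaces the multiscale Nash argument and the exit-time bounds.

**Theorem C.** As in [N1], the task is to bound $\mathbb ER_n\,\mathbb ER_n^{-1}$. There this takes coupled second-moment recursions, treated differently in three ranges of $q$. We obtain one closed recursion for all $q$ from two unit vectors in $L^2$.

Several ingredients are borrowed. Harmonic splines and their oscillation decay are standard [Ki], and equicontinuity of resolvents was used by Barlow and Bass [BB]. A telescoping estimate like (4) and the Borel–Cantelli step of Section 6 occur in [N1]. All the forms needed here are proved below.

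Besides textbook facts from functional analysis and electrical networks, we use one classical theorem.

**Trotter–Kurtz theorem** [EK, Theorems 1.6.5 and 4.2.12]. Let $L$ generate a conservative Feller process on a compact metric space $K$. Let $P_n$ be Markov kernels on finite sets $V_n\subset K$, let $a_n\to\infty$, and put $L_n=a_n(P_n-I)$. Write $u_n\to u$ when $u\in C(K)$ and $\max_{V_n}|u_n-u|\to0$. Suppose that each $u\in D(L)$ admits $u_n\to u$ with $L_nu_n\to Lu$. Then, whenever the starting points converge, the chains at times $\lfloor a_nt\rfloor$ converge in law to the Feller process in $D([0,\infty),K)$.

We keep this meaning of $u_n\to u$ for functions $u_n$ on $V_n$. Constants $c,C>0$ depend only on the rules unless stated otherwise.

## 2. Scales, space and measure

Give each edge of colour $j$ a weight $x_j\ge0$. Let $\Sigma(x)_i$, $\Phi(x)_i$ and $\Psi(x)_i$ be the total weight, terminal distance and terminal resistance of rule $i$. Let $F$ be any of these three maps. Replacing two-terminal subnetworks by single edges shows that $F^n(\mathbf 1)_i$ is the corresponding quantity for a colour-$i$ edge after $n$ substitutions.

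Each coordinate of $F$ is an infimum of nonnegative linear forms; for $\Psi$ this is Thomson's principle. So $F$ is monotone, homogeneous and superadditive. By (H), the edges of any one colour separate the terminals. Hence
$$
c\max_jx_j\le F(x)_i\le C\max_jx_j .
$$

**Lemma 1.** There are $\beta>0$ and a positive vector $y$ with $F(y)=\beta y$. For every positive $x$, the sequence $\beta^{-n}F^n(x)$ converges to a positive multiple of $y$.

*Proof.* The map $F/\|F\|_1$ sends the simplex into a compact convex subset of its interior. It is continuous there because $F$ is concave. Brouwer's theorem gives $y$ and $\beta$.

Now use Doeblin's argument. Put $x_n=\beta^{-n}F^n(x)$, and let $s_ny\le x_n\le t_ny$ be the best such bounds. Then $t_n$ is nonincreasing, and
$$
x_{n+1}\ge s_ny+\beta^{-1}F(x_n-s_ny)\ge\bigl(s_n+c(t_n-s_n)\bigr)y .
$$
So $s_n$ is nondecreasing and bounded, and $t_n-s_n\to0$. ∎

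The three eigenvalues are $M,\ell,\rho$, and $\ell\ge2$ by (H). Testing Dirichlet's principle with the distance from a terminal gives
$$
\text{number of edges}\times\text{resistance}\ge\text{distance}^2 .
$$
Therefore $\tau\ge\ell^2>1$.

**The space.** For $e\in E_m$, the *$m$-cell* of $e$ consists of its two ends and all vertices descended from it. Paths enter and leave a cell only through its ends. So on $V_m$, the metric $d_n=\ell^{-n}d_{G_n}$ is the path metric of $G_m$ with edge lengths $\ell^{-n}\Phi^{n-m}(\mathbf 1)_{i(e)}$. These lengths are $\asymp\ell^{-m}$ and converge as $n\to\infty$. Thus $d=\lim d_n$ is a metric on $V_*$.

Summing over generations shows that $m$-cells have diameter at most $C\ell^{-m}$, for $d$ and for every $d_n$ with $n\ge m$. Hence the completion $K$ is compact, $V_n$ is $C\ell^{-n}$-dense in it, and $\max_{V_n\times V_n}|d_n-d|\to0$.

Let $K_e$ be the closure of the cell of $e$. Two $m$-cells with no common end are at distance at least $c\ell^{-m}$.

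**The measure.** Let $w$ be the eigenvector of $\Sigma$, scaled to equal $1$ at the colour of $G_0$. For $e\in E_m$ put $w(e)=M^{-m}w_{i(e)}$. This is the sum of the weights of the children of $e$. So there is a random line of descent $e_0,e_1,\ldots$ with $\mathbb P(e_m=e)=w(e)$. The cells $K_{e_m}$ shrink to a point $\xi$. Its law $\mu$ has full support.

By Lemma 1, the proportion of edges of $G_n$ in the cell of $e$ tends to $w(e)$. So does the proportion of vertices, since the cell has $2+\sum_{j<n-m}\Sigma^j(b)_{i(e)}$ of them, where $b_i\ge1$ counts the non-terminal vertices of rule $i$.

The $m$-cells are small and overlap only in $V_m$. Hence both the uniform measure on $V_n$ and the stationary measure $\pi_n=\deg/(2|E_n|)$ converge weakly to $\mu$. This proves part 1 of Theorem A.

## 3. The oscillation inequality

Let $P_n$ be the transition operator of $X^n$, and put $L_n=a_n(P_n-I)$. If $h$ is harmonic on $V_n\setminus V_m$, then for every $u:V_n\to\mathbb R$,
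$$
-\int h\,L_nu\,d\pi_n
=\rho^n\sum_{e\in E_n}\nabla_eu\,\nabla_eh
=\sum_{e\in E_m}\gamma_n(e)\,\nabla_eu\,\nabla_eh, \tag{1}
$$
where $\gamma_n(e)=\rho^n/\Psi^{n-m}(\mathbf 1)_{i(e)}$. The second equality is summation by parts in each $m$-cell: the current of $h$ through the cell is $\nabla_eh$ divided by the cell's resistance. By Lemma 1, $\gamma_n(e)\asymp\rho^m$ uniformly in $n\ge m$, and $\gamma_n(e)\to\rho^m/v_{i(e)}$.

Write $\operatorname{osc}_mu$ for the largest oscillation of $u$ on an $m$-cell.

**Lemma 2.** There is $\theta<1$ such that, for all $k\le m\le n$ and $u:V_n\to\mathbb R$,
$$
\operatorname{osc}_mu\le C\theta^{m-k}\Bigl(\max_{V_k}|u|+\tau^{-k}\max_{V_n\setminus V_k}|L_nu|\Bigr).
$$

*Proof.* Put $B=\max_{V_n\setminus V_k}|L_nu|$ and $\omega_j=\max_{e\in E_j}|\nabla_eu|$. Fix $k\le j<n$ and $e\in E_j$. Let $\Gamma\subset G_{j+1}$ be the copy of the rule that replaces $e$, with conductances $\gamma_n$.

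For a non-terminal vertex $z$ of $\Gamma$, let $h$ be the harmonic extension of $1_z$ from $V_{j+1}$ to $V_n$. Then $0\le h\le1$, and $h$ is supported on the cell of $e$ without its ends. That set has $\pi_n$-mass at most $CM^{-j}$. So (1) gives
$$
\Bigl|\sum_{y\sim z\text{ in }\Gamma}\gamma_n(zy)\bigl(u(y)-u(z)\bigr)\Bigr|\le CM^{-j}B .
$$
Thus, off the terminals, $u$ has drift at most $C\tau^{-j}B$ per step under the weighted walk on $\Gamma$.

This walk takes each available edge with probability at least a constant $\delta>0$. Since $\Gamma$ has bounded size, it reaches a terminal in bounded mean time. Hence $|u-g|\le C\tau^{-j}B$ on $\Gamma$, where $g$ is the harmonic function on $\Gamma$ with the same terminal values as $u$.

By (H), every edge $zy$ of $\Gamma$ has a non-terminal end, say $z$. The harmonic function $g_0$ with terminal values $0$ and $1$ satisfies
$$
g_0(z)\ge\delta g_0(y),\qquad 1-g_0(z)\ge\delta\bigl(1-g_0(y)\bigr).
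$$
So $|g_0(y)-g_0(z)|\le1-\delta$. As $g$ is an affine function of $g_0$, we conclude that
$$
\omega_{j+1}\le(1-\delta)\,\omega_j+C\tau^{-j}B .
$$

Choose $\max(1-\delta,1/\tau)<\theta<1$. Iterating gives $\omega_j\le C\theta^{j-k}(\omega_k+\tau^{-k}B)$. Finally, $\operatorname{osc}_mu\le C\sum_{j=m}^n\omega_j$. ∎

**Corollary 3.** Suppose that the functions $u_n:V_n\to\mathbb R$ are uniformly bounded, and that $L_nu_n$ is uniformly bounded off a fixed $V_k$. Then every subsequence has a further subsequence with $u_n\to u$ for some $u\in C(K)$.

*Proof.* Extract a pointwise limit $u$ on $V_*$. Lemma 2 gives $\operatorname{osc}_mu=O(\theta^m)$. Points closer than $c\ell^{-m}$ lie in $m$-cells with a common end, so $u$ is uniformly continuous and extends to $K$. Also
$$
\max_{V_n}|u_n-u|\le\max_{V_m}|u_n-u|+O(\theta^m).
$$
Let $n\to\infty$ and then $m\to\infty$. ∎

## 4. The Dirichlet form

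**Splines.** Let $h:V_m\to\mathbb R$. By Corollary 3, its harmonic extensions to the graphs $G_n$ have a subsequential limit $H_mh\in C(K)$. On each $m$-cell, this function lies between its two end values. Apply (1) at the levels $m$ and $j\ge m$, and pass to the limit:
$$
\mathcal E_j(u,H_mh)=\mathcal E_m(u,h)\qquad\text{for all }u:V_j\to\mathbb R. \tag{2}
$$
So $H_mh$ is the unique energy-minimising extension of $h$ at every level, and
$$
\mathcal E_j(u-H_mu)=\mathcal E_j(u)-\mathcal E_m(u).
$$
In particular, $\mathcal E_m(u)$ increases with $m$.

For $u\in C(K)$ we also have $\|u-H_mu\|_\infty\le\operatorname{osc}_mu$. Hence the splines $H_mh$ are uniformly dense in $C(K)$, and dense in $\mathcal C$ for the norm $(\mathcal E+\|\cdot\|_2^2)^{1/2}$.

**Values at vertices.** For $z\in V_m$, put $\kappa_m(z)=\mathcal E_m(1_z)\asymp\rho^m\deg_{G_m}z$. If $z\in V_k$ and $m\ge k$, then (2) and Lemma 2 give
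$$
\kappa_k(z)=\mathcal E_m(1_z,H_k1_z)\le\kappa_m(z)\operatorname{osc}_m(H_k1_z)\le C\theta^{m-k}\kappa_m(z). \tag{3}
$$
In particular, $\kappa_m(z)\to\infty$.

Let $u\in\mathcal C$. The ends of the random edges $e_j$ and $e_{j+1}$ lie in the copy of the rule that replaces $e_j$. So, for either sign,
$$
\mathbb E\,|u(e_{j+1}^\pm)-u(e_j^\pm)|^2\le CM^{-j}\sum_{e\in E_{j+1}}(\nabla_eu)^2\le C\tau^{-j}\mathcal E(u).
$$
Summing the $L^2$ norms over $j\ge m$ gives
$$
\mathbb E\,|u(\xi)-u(e_m^\pm)|^2\le C\tau^{-m}\mathcal E(u). \tag{4}
$$
A vertex $z\in V_m$ is an end of $e_m$ with probability $\asymp\tau^{-m}\kappa_m(z)$. Since $\mathbb E\,u(\xi)^2=\|u\|_2^2$, it follows that
$$
\kappa_m(z)\,u(z)^2\le C\bigl(\mathcal E(u)+\tau^m\|u\|_2^2\bigr). \tag{5}
$$
Taking $m$ large in (5) shows:

$(*)$ *A sequence in $\mathcal C$ that has bounded energy and tends to $0$ in $L^2(\mu)$ tends to $0$ at every point of $V_*$.*

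**Closability.** Let $(u_j)\subset\mathcal C$ be $\mathcal E$-Cauchy and tend to $0$ in $L^2$. By $(*)$, for every $m$,
$$
\mathcal E_m(u_i)=\lim_j\mathcal E_m(u_i-u_j)\le\limsup_j\mathcal E(u_i-u_j).
$$
So $\mathcal E(u_i)\to0$, and the form is closable.

Truncation to $[0,1]$ decreases each $\mathcal E_m$. The closure $(\mathcal E,\mathcal F)$ is therefore a Dirichlet form, and it is regular because $\mathcal C$ is dense in $C(K)$. The splines are a core, so it is the form constructed in [N1]. Let $U_\lambda$ be its resolvent.

## 5. Proof of Theorem A

**Step 1: the resolvents converge uniformly.** Fix $f\in C(K)$ and $\lambda>0$, and put $u_n=(\lambda-L_n)^{-1}f$. Then $\lambda\|u_n\|_\infty\le\|f\|_\infty$ and $\|L_nu_n\|_\infty\le2\|f\|_\infty$. So Corollary 3 applies. Let $u$ be a subsequential limit.

Given $h\in C(K)$, use the harmonic extension of $h|_{V_m}$ in (1). It differs from $h$ by at most $\operatorname{osc}_mh$. Since $-L_nu_n=f-\lambda u_n$ and $\pi_n\Rightarrow\mu$, we obtain
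$$
\Bigl|\mathcal E_m(u,h)-\int(f-\lambda u)h\,d\mu\Bigr|\le2\|f\|_\infty\operatorname{osc}_mh .
$$
Let $m\to\infty$. The choice $h=u$ shows that $u\in\mathcal C$. For $h\in\mathcal C$ we then get
$$
\mathcal E(u,h)+\lambda\int uh\,d\mu=\int fh\,d\mu .
$$
Thus $u$ is a continuous version of $U_\lambda f$, which is unique because $\mu$ has full support. Hence $U_\lambda$ preserves $C(K)$, and $u_n\to U_\lambda f$ along the whole sequence.

**Step 2: the limit is Feller.** Suppose the maximum of $u_n$ over a cell is attained away from its ends. At that point $L_nu_n\le0$, so $\lambda u_n\le f$. The same reasoning applies to minima. In the limit this gives:

$(**)$ *On $K_e$, the function $\lambda U_\lambda f$ takes values in the smallest interval containing $f(K_e)$ and the two values $\lambda U_\lambda f(e^\pm)$.*

So $r=\lambda U_\lambda f-f$ satisfies $\|r\|_\infty\le\max_{V_m}|r|+\operatorname{osc}_mf$.

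Let $f\in\mathcal C$. Testing the resolvent equation with $r$ gives $\mathcal E(r)+\lambda\|r\|_2^2=-\mathcal E(f,r)$. By Cauchy–Schwarz,
$$
\mathcal E(r)+\lambda\|r\|_2^2\le\mathcal E(f). \tag{6}
$$
By $(*)$, $r$ tends to $0$ on each $V_m$ as $\lambda\to\infty$. Hence $\|\lambda U_\lambda f-f\|_\infty\to0$. The operators $\lambda U_\lambda$ are positive and fix constants, so this extends by density to all $f\in C(K)$.

By the Hille–Yosida theorem, $U_\lambda$ is the resolvent of a conservative Feller semigroup $T_t$. Let $L$ be its generator and $W$ its process.

**Step 3: the walks converge.** Every $u\in D(L)$ equals $U_1f$ for some $f\in C(K)$. Step 1 gives $u_n\to u$ and
$$
L_nu_n=u_n-f\to u-f=Lu .
$$
The Trotter–Kurtz theorem gives convergence in $D([0,\infty),K)$. The jumps of $X^n$ have size at most $C\ell^{-n}$, so $W$ has continuous paths. The convergence therefore holds on every $[0,T]$. This proves parts 2 and 3.

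**Step 4: the case $\rho>1$.** If $u:V_*\to\mathbb R$ has finite energy, then $|\nabla_eu|\le C\rho^{-j/2}\mathcal E(u)^{1/2}$ for $e\in E_j$. Summing over $j\ge m$ gives
$$
\operatorname{osc}_mu\le C\rho^{-m/2}\mathcal E(u)^{1/2}.
$$
So $u$ extends to an element of $\mathcal C$, and an $\mathcal E$-Cauchy sequence converges uniformly modulo constants. As $\mathcal E=\sup_m\mathcal E_m$ is lower semicontinuous, $\mathcal C$ modulo constants is a Hilbert space, and $\mathcal F=\mathcal C$.

The same bound shows that
$$
R(x,y)=\sup\{|u(x)-u(y)|^2:u\in\mathcal C,\ \mathcal E(u)\le1\}
$$
is finite and tends to $0$ with $d(x,y)$. Since the form is Markov and $\mathcal C$ is dense in $C(K)$, it is a resistance form [Ki, §2.3], with metric $R$. The identity $(K,d)\to(K,R)$ is a continuous bijection from a compact space, hence a homeomorphism. ∎

## 6. Proof of Theorem B

Fix $z\in V_0$. By (H), every rule has an edge avoiding a given terminal. So the probability that $z$ is an end of $e_m$ decays geometrically. By (D) this probability is $\asymp(N/M)^m$, so $N<M$.

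**Eigenfunctions.** By Step 3, Lemma 2 holds for $u\in D(L)$ with $\|Lu\|_\infty$ on the right. Taking $k=0$ shows that $U_1$ is compact on $C(K)$. Taking $k=m$ and using (5) gives
$$
\|u\|_\infty\le C\rho^{-m/2}\bigl(\mathcal E(u)+\tau^m\|u\|_2^2\bigr)^{1/2}+C\tau^{-m}\|Lu\|_\infty . \tag{7}
$$

By (4), $\|u-H_mu\|_2^2\le C\tau^{-m}\mathcal E(u)$ on $\mathcal C$. The finite-rank operators $H_m$ are bounded in the form norm by (5). So $\mathcal F$ embeds compactly in $L^2$, and $U_1$ is compact on $L^2$ too.

Each $L^2$ eigenfunction of $U_1$ with eigenvalue $\beta>0$ annihilates $(U_1-\beta)C(K)$. By the Fredholm alternative, the codimension of this subspace in $C(K)$ equals the dimension of the continuous $\beta$-eigenspace. So the two eigenspaces coincide. Thus $L^2(\mu)$ has an orthonormal basis $\phi_j\in D(L)$ with $-L\phi_j=\lambda_j\phi_j$ and $\lambda_j\to\infty$.

**Upper bounds.** For $\lambda\ge1$, let $Z_\lambda$ be the span of the $\phi_j$ with $\lambda_j\le\lambda$. Put
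$$
\Lambda(x,\lambda)=\sum_{\lambda_j\le\lambda}\phi_j(x)^2=\max\{u(x)^2:u\in Z_\lambda,\ \|u\|_2=1\},
$$
and $S=\max_x\Lambda(x,\lambda)^{1/2}<\infty$. A unit vector $u\in Z_\lambda$ has $\mathcal E(u)\le\lambda$. It also has $\|Lu\|_\infty\le\lambda S$, because $Lu\in Z_\lambda$.

In (7), choose $\tau^m\asymp\lambda$ so large that $C\tau^{-m}\lambda\le\frac12$. Then $S\le CM^{m/2}+S/2$, so $\Lambda(x,\lambda)\le C\lambda^\sigma$. Summing over dyadic ranges of eigenvalues shows that
$$
p_t(x,y)=\sum_je^{-\lambda_jt}\phi_j(x)\phi_j(y)
$$
converges uniformly for $t$ bounded away from $0$, and is at most $Ct^{-\sigma}$ for $t\le1$. By continuity, it is the density of $T_t$ from every starting point.

For $z\in V_m$, (5) gives $\Lambda(z,\tau^m)\le C\tau^m/\kappa_m(z)\le C_z(M/N)^m$. The same summation yields $p_t(z,z)\le C_zt^{-\sigma'}$.

**Lower bounds.** Let $x\in K_e$ with $e\in E_m$, and let $\Delta(e)$ be the larger of the degrees of its ends in $G_m$. For each end $z$, put $f_z=H_m1_z$, so that $\mathcal E(f_z)=\kappa_m(z)$. Take $\lambda=\tau^{m+j}$. By (5), (6) and (3),
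$$
|\lambda U_\lambda f_z(z)-1|^2\le C\,\frac{\kappa_m(z)}{\kappa_{m+j}(z)}\le C\theta^j\le\tfrac14
$$
for a sufficiently large constant $j$.

The function $f=f_{e^+}+f_{e^-}$ takes values in $[0,1]$ and equals $1$ on $K_e$. Put $u=\lambda U_\lambda f$. By $(**)$, $u(x)\ge\frac12$. Also $\|Lu\|_\infty=\lambda\|u-f\|_\infty\le\lambda$, so $T_tu(x)\ge\frac14$ for $t\le1/(4\lambda)$.

Since $f(\xi)=0$ unless $e_m$ shares an end with $e$, we have $\|u\|_2^2\le\|f\|_2^2\le C\Delta(e)M^{-m}$. Cauchy–Schwarz gives $T_tu(x)^2\le p_{2t}(x,x)\|u\|_2^2$. Therefore
$$
p_t(x,x)\ge c\,M^m/\Delta(e)\qquad\text{for }t\le c\tau^{-m}. \tag{8}
$$
We always have $\Delta(e)\le CN^m$, so $p_t(x,x)\ge ct^{-\sigma'}$.

For a typical point, take $x=\xi$ and $e=e_m$. At most $CM^{m-k}N^k$ edges of $G_m$ touch $V_{m-k}$. So $e_m$ touches this set with probability at most $C(N/M)^k$, and otherwise $\Delta(e_m)\le CN^k$. Take
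$$
k=\bigl\lceil(1+\varepsilon)\log m/\log(M/N)\bigr\rceil .
$$
By Borel–Cantelli, almost surely $\Delta(e_m)\le Cm^{(1+\varepsilon)\nu}$ for all large $m$. Insert this in (8) with $\tau^{-m}\asymp t$. As $\varepsilon>0$ is arbitrary, this proves the last bound. ∎

## 7. Proof of Theorem C

This section is independent of the previous ones. Let $X,X_1,\dots,X_4$ be independent copies of $R_n$, and put
$$
A=X_1+X_2,\qquad A'=X_3+X_4,\qquad D=\frac{AA'}{A+A'} .
$$
Conditioning on the first substitution, $R_{n+1}$ is distributed as $A$ with probability $1-q$ and as $D$ with probability $q$. By induction, $1\le R_n\le2^n$.

**Lemma 4.** The sequence $\Pi_n=\mathbb ER_n\,\mathbb ER_n^{-1}$ is bounded.

*Proof.* Put $r=\mathbb EX$ and $g=\mathbb EX^{-1}$, and define $x,y\in[0,1]$ by
$$
x=(\mathbb EX^{-1/2})^2/g,\qquad y=(\mathbb EX^{1/2})^2/r .
$$
The unit vectors $(gX)^{-1/2}$ and $(X/r)^{1/2}$ in $L^2$ have inner product $\Pi_n^{-1/2}$. So their Gram matrix has norm $1+\Pi_n^{-1/2}$. Their squared inner products with the unit vector $1$ are $x$ and $y$. Hence
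$$
x+y\le1+\Pi_n^{-1/2}. \tag{9}
$$

By the arithmetic–geometric mean inequality,
$$
\frac1A\le\frac1{2\sqrt{X_1X_2}},\qquad
D\le\frac{\sqrt{AA'}}2\le\frac{(\sqrt{X_1}+\sqrt{X_2})(\sqrt{X_3}+\sqrt{X_4})}2 .
$$
Using also $1/D=1/A+1/A'$, we get
$$
\mathbb ER_{n+1}^{-1}=(1+q)\,\mathbb EA^{-1}\le\tfrac12(1+q)xg,\qquad
\mathbb ER_{n+1}\le2(1-q+qy)\,r .
$$
Multiply these bounds and apply (9):
$$
\Pi_{n+1}\le(1+q)\,x(1-qx)\,\Pi_n+2\sqrt{\Pi_n}.
$$
The maximum $\eta$ of $(1+q)x(1-qx)$ on $[0,1]$ is less than $1$: it is $1-q^2$ if $q\le\frac12$, and $(1+q)/(4q)$ otherwise. Since $\Pi_0=1$, induction gives $\Pi_n\le4/(1-\eta)^2$. ∎

**Existence of the exponent.** This deduction follows [N1]. Let $I$ be the unit current in the network at step $n$. After $m$ more steps, its edges have become networks whose resistances $R_m^{(e)}$ are copies of $R_m$, independent of $I$. Thomson's principle gives $R_{n+m}\le\sum_eI(e)^2R_m^{(e)}$, so
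$$
\mathbb ER_{n+m}\le\mathbb ER_n\,\mathbb ER_m .
$$
By Fekete's lemma, $\frac1n\log\mathbb ER_n$ converges to some $\alpha\in[0,\log2]$.

Markov's inequality, applied to $R_n$ and to $R_n^{-1}$, gives
$$
\mathbb P\bigl(|\log R_n-\log\mathbb ER_n|>2\log n\bigr)\le(1+\Pi_n)/n^2 .
$$
By Lemma 4 and Borel–Cantelli, $\frac1n\log R_n\to\alpha$ almost surely. Bounded convergence gives $\frac1n\mathbb E\log R_n\to\alpha$.

**The lower bound.** Let
$$
\varphi(a,b)=\log\frac{a+b}{2\sqrt{ab}}=\log\cosh\Bigl(\tfrac12\log\frac ab\Bigr)\ge0 .
$$
Then
$$
\mathbb E\log A=\mathbb E\log X+\log2+\mathbb E\varphi(X_1,X_2),
$$
$$
\mathbb E\log D=\mathbb E\log A-\log2-\mathbb E\varphi(A,A').
$$
The ratio $A/A'$ lies between $X_1/X_3$ and $X_2/X_4$. So $\varphi(A,A')\le\varphi(X_1,X_3)+\varphi(X_2,X_4)$, and
$$
\mathbb E\log R_{n+1}\ge\mathbb E\log R_n+(1-q)\log2+(1-2q)\,\mathbb E\varphi(X_1,X_2).
$$
For $q\le\frac12$ the last term is nonnegative. Hence $\alpha\ge(1-q)\log2$. ∎
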